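\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\En}{\mathcal E}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Bohr compactifications and property $(\tau)$]{Bohr compactifications, profinite completions\\ and property $(\tau)$}
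\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite finitely generated group $\Ga$ which has property $(\tau)$ and whose full $C^*$-algebra is residually finite dimensional. Thus every unitary representation of $\Ga$ is weakly contained in $L^2(\Bohr(\Ga))$, while the action of $\Ga$ on $\Prof(\Ga)$ has a spectral gap. The group is free-by-amenable, and we determine both of its compactifications. In its unitary dual, the finite dimensional representations are dense, and those with finite image form a discrete, nowhere dense set. We also give a finitely presented group and a linear group which have property $(\tau)$ and carry a circle of inequivalent irreducible unitary representations of dimension $9$. In particular, property $(\tau)$ does not imply property (T;FD) of Lubotzky and Zimmer.
\end{abstract}
\subjclass[2020]{22D10; 22D25; 22D55; 20E18; 20E26}
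\maketitle

\section{Introduction}

Let $\Ga$ be a finitely generated group and $\widehat\Ga$ its unitary dual. The set $\widehat\Ga_{\rm fd}$ of finite dimensional irreducible representations is the dual of the \textbf{Bohr compactification} $\Bohr(\Ga)$. Its subset $\widehat\Ga_{\rm finite}$ of representations with finite image is the dual of the \textbf{profinite completion} $\Prof(\Ga)$.

The two compact groups behave alike in many respects. By Malcev's theorem, the maps from $\Ga$ to them have the same kernel. By a theorem of Grothendieck \cite{Gro}, a homomorphism of finitely generated groups which identifies their profinite completions also identifies their linear representations. For semi-direct products, Bekka \cite{Bek2} obtained parallel descriptions of the two compactifications. We ask whether they also carry the same \emph{spectral} information about $\Ga$.

There are two opposite ways in which $\widehat\Ga_{\rm fd}$ or $\widehat\Ga_{\rm finite}$ can sit in $\widehat\Ga$, equipped with the Fell topology. The first is to be dense. The group $\Ga$ is \textbf{residually finite dimensional}, or \textbf{RFD}, if $\widehat\Ga_{\rm fd}$ is dense, that is, if the full $C^*$-algebra $C^*(\Ga)$ acts faithfully on $L^2(\Bohr(\Ga))$. It has \textbf{property FD} if $\widehat\Ga_{\rm finite}$ is dense. Free groups and surface groups have property FD \cite{LS}, as do limit groups and $3$-manifold groups \cite{FW}.

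The second is to be discrete. Let $S$ be a finite generating set. For a vector $\xi$ in a unitary representation $\pi$, put
$$\En(\xi)=\sum_{s\in S}\|\pi(s)\xi-\xi\|^2 .$$
The group $\Ga$ has \textbf{property (T;FD)} if there is $\kappa>0$ such that $\En(\xi)\geq\kappa\|\xi\|^2$ in every finite dimensional unitary representation without non-zero invariant vectors. It has \textbf{property $(\tau)$} if this holds for those with finite image. These properties go back to Lubotzky and Zimmer \cite{LZ}. They say that $\Ga$ acts with a spectral gap on $\Bohr(\Ga)$ and on $\Prof(\Ga)$, respectively. See \cite{DoV} for recent uses of property (T;FD).

Lubotzky and Shalom asked whether density and spectral gap can coexist in an infinite group, in the form of property FD together with Kazhdan's property (T) (see \cite[Question 6.5]{LS} and \cite[\S 1]{FW}). Spectral gap in finite quotients has so far served as an obstruction to density: this is how many arithmetic groups were shown not to be RFD or FD \cite{Bek1,LS}. Our main result is that density for $\Bohr(\Ga)$ can coexist with a spectral gap for $\Prof(\Ga)$.

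\begin{thmx}\label{A}
There exists an infinite finitely generated group $\Ga$ such that
\begin{itemize}
\item[(i)] $\Ga$ is RFD, and hence residually finite;
\item[(ii)] $\Ga$ has property $(\tau)$;
\item[(iii)] $\Ga$ has a free normal subgroup with infinite amenable quotient.
\end{itemize}
\end{thmx}

So the finite quotients of $\Ga$ form a family of expanders, although every unitary representation of $\Ga$ is a limit of finite dimensional ones. Both compactifications can be written down. Let $\GG_n$ be the special unitary group of the standard Hermitian form on $\QQ(\sqrt{-1})^n$.

\begin{thmx}\label{B}
For the group $\Ga$ of Theorem~\ref{A}, there are integers $D_n$ and $N_n$ such that
$$\Prof(\Ga)\cong\prod_{n\geq1}\ \prod_{\ell\nmid N_n}\GG_{D_n}(\ZZ_\ell),\qquad
\Bohr(\Ga)\cong\Prof(\Ga)\times\prod_{n\geq1}SU(D_n),$$
where $\ell$ runs over the primes.
\end{thmx}

\begin{corx}\label{C}
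For the group $\Ga$ of Theorem~\ref{A}, the set $\widehat\Ga_{\rm fd}$ is dense in $\widehat\Ga$, while $\widehat\Ga_{\rm finite}$ is discrete and nowhere dense. Moreover, $\Ga$ does not have property (T;FD).
\end{corx}

In particular, $\Ga$ is RFD without having property FD; see \cite[\S1]{FW} for that question. If density is not required, the two spectral gap properties can be separated by much smaller groups.

\begin{thmx}\label{D}
There exist a finitely presented group and a finitely generated subgroup of $GL_9(\CC[t,t^{-1}])$, each of which has property $(\tau)$ and admits a continuous family $(\pi_t)_{|t|=1}$ of pairwise inequivalent irreducible unitary representations on $\CC^9$. Neither has property (T;FD).
\end{thmx}

\begin{remark}
\begin{itemize}
\item[(i)] We know of no earlier finitely generated group with property $(\tau)$ and without property (T;FD). The group $SL_2(\ZZ[1/p])$ has both, and is not RFD \cite{Bek1}. The groups $SL_n(\ZZ[t])$, $n\geq 3$, have property $(\tau)$ and continuous families of linear representations \cite{KN}, but these are not unitary.
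\item[(ii)] We do not decide whether an infinite Kazhdan group can be RFD. The group of Theorem~\ref{A} does not have property (T), and it is given by an infinite presentation.
\item[(iii)] The group $\Ga$ is a limit of groups whose relators are large powers, a familiar device in the construction of periodic groups (see \cite{OO}). We alternate two operations. The first approximates a given representation by one whose image is an $S$-arithmetic group with uniformly expanding finite quotients. The second adds a relator which removes an unwanted finite quotient. What makes them compatible is the fact, due to Gruenberg \cite{Gru} and extended to Bohr compactifications in \cite{Bek2}, that the compact images of a wreath product over an infinite group do not see a perfect lamp group. We use it in the form of Lemma~\ref{K}.
\item[(iv)] Several other ideas are borrowed. Induction from a free co-amenable subgroup comes from \cite{LS}, and commutators of sparsely placed lamps from \cite{NN}. Small angles between spaces of fixed vectors are used as in \cite{DJ,EJ}, and we estimate them by the multiplicity argument of \cite{SX}. Lemma~\ref{word} is a variant of the stable commutator identities of \cite{DV}.
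\end{itemize}
\end{remark}

Section~\ref{S:prel} collects the lemmas on unitary groups and spectral gaps. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{S:main}, and Corollary~\ref{C} in Section~\ref{S:cor}. The examples of Theorem~\ref{D}, which depend only on Section~\ref{S:prel}, are given in Section~\ref{S:ex}.

\section{Preliminaries}\label{S:prel}

A \emph{finite representation} is a finite dimensional unitary representation with finite image. Permutations are identified with permutation matrices.

\subsection{Arithmetic unitary groups}
For a commutative $\ZZ[1/6]$-algebra $R$, let
$$\GG_n(R)=\{g\in SL_n(R\otimes\ZZ[\sqrt{-1}]) : g^*g=1\}.$$
The letter $N$ always denotes a positive multiple of $6$, and we put
$$\La_n(N)=\GG_n(\ZZ[1/N])\subset SU(n).$$
A statement holds \emph{for $N$ sufficiently divisible} if it holds for all multiples of some integer. We use the following known facts, for $n\geq6$.

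\begin{itemize}
\item[(F1)] $\La_n(N)$ is an irreducible cocompact lattice in $\prod_{\ell\mid N}\GG_n(\QQ_\ell)$, and each factor has rank at least $2$. So it is finitely presented, it has property (T), and its non-central normal subgroups have finite index \cite{Mar,BHV}.
\item[(F2)] $\La_n(N)$ is dense in $SU(n)\times\prod_{\ell\nmid N}\GG_n(\ZZ_\ell)$ and in $\prod_{\ell\mid N,\,\ell\geq5}\GG_n(\QQ_\ell)$. This is strong approximation \cite[Chap.~7]{PlR}.
\item[(F3)] $\Prof(\La_n(N))=\prod_{\ell\nmid N}\GG_n(\ZZ_\ell)$. Indeed, for special unitary groups in at least four variables over a quadratic extension, in $S$-rank at least $2$, the congruence kernel is central and the Margulis--Platonov conjecture holds \cite[Chap.~9]{PlR}. The congruence kernel is then dual to the metaplectic kernel. The latter vanishes because $S$ contains a finite place where the group is isotropic \cite[Theorems 2 and 3]{PrR}.
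\item[(F4)] For $\ell\geq5$, the group $\GG_n(\QQ_\ell)$ has no proper non-central normal subgroup, and $\GG_n(\ZZ_\ell)$ is a maximal subgroup of it. Indeed, $\GG_n(\ZZ_\ell)$ is maximal compact, and proper open subgroups are compact \cite{PlR,Pra}.
\item[(F5)] For $\ell\nmid 6n$, every proper closed normal subgroup of $\GG_n(\ZZ_\ell)$ maps into the centre of the quasi-simple group $\GG_n(\FF_\ell)$. Indeed, the higher quotients of the congruence filtration are copies of the irreducible adjoint module, so $\GG_n(\ZZ_\ell)$ has no non-trivial pro-$\ell$ quotient.
\end{itemize}

Suppose that the prime factors of $n$ divide $N$. By (F1), (F3) and (F5), the group $\La_n(N)$ is perfect, and the order of a non-trivial finite quotient is at least the smallest prime not dividing $N$. In particular, $\GG_n(\QQ)$ is perfect.

Put $\La=\La_8(6)$ and $\omega=(12)(34)(56)(78)\in\La$. The same facts show that $\omega$ normally generates $\La$. We fix $g_1,\dots,g_{i_0}\in\La$ such that the elements $g_i\omega g_i^{-1}$ generate $\La$.

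\subsection{Generation}

\begin{lemma}\label{inter}
\begin{itemize}
\item[(i)] Let $n\geq6$ and let $\Delta$ be a group with $\La_n(6)\subset\Delta\subset\La_n(N)$. If $\Delta\not\subset\GG_n(\ZZ_\ell)$ for every prime $\ell\geq5$ dividing $N$, then $\Delta=\La_n(N)$.
\item[(ii)] Every $\La_8(N)$ is a quotient of $\La*\La$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell$ run over the primes $\geq 5$ dividing $N$.

(i) The closure $\overline\Delta$ of $\Delta$ in $\prod\GG_n(\QQ_\ell)$ contains $U=\prod\GG_n(\ZZ_\ell)$. By (F4), it projects onto each factor. Hence its intersection with each factor is open and normal, and so is the whole factor. Thus $\Delta$ is dense, and $\La_n(N)\subset\Delta U$. Since $U\cap\La_n(N)=\La_n(6)$, the claim follows.

(ii) By (F2), some $\gamma\in\La_8(N)$ lies in none of the groups $\GG_8(\ZZ_\ell)$. These groups are maximal and self-normalizing, so none of them contains $\gamma\La\gamma^{-1}$. Apply (i) to the group generated by $\La$ and $\gamma\La\gamma^{-1}$.
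\end{proof}

For a set $I$ of coordinates, $\GG_I$ denotes the special unitary group acting on these coordinates and fixing the others. The standard basis vectors are written $\delta_j$.

\begin{lemma}\label{gen}
\begin{itemize}
\item[(i)] If $|I\cap I'|\geq3$, then $\GG_I(\QQ)$ and $\GG_{I'}(\QQ)$ generate $\GG_{I\cup I'}(\QQ)$.
\item[(ii)] Let $n\geq5$ and let $u\in\QQ(\sqrt{-1})^n$ be a unit vector with $\langle u,\delta_1\rangle\in\QQ\cap(0,1)$. Then the stabilizers of $u$ and $\delta_1$ generate $\GG_n(\QQ)$.
\end{itemize}
\end{lemma}
\begin{proof}
A positive definite Hermitian form of dimension at least $2$ over $\QQ(\sqrt{-1})$ represents every positive rational number. We combine this with Witt's extension theorem. Determinants can always be corrected on a line orthogonal to the vectors involved.

(i) A unit vector supported on $I\cup I'$ can be moved by $\GG_I(\QQ)$ to one whose $I$-part is supported on two points of $I\cap I'$. It can then be moved by $\GG_{I'}(\QQ)$ to any $\delta_j$ with $j\in I'$. So the group generated is transitive on unit vectors. By induction on $|I'\setminus I|$, it contains the stabilizer of $\delta_j$ for $j\in I'\setminus I$.

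(ii) Let $\Delta$ be the group generated. The set $\Omega$ of unit vectors whose stabilizer lies in $\Delta$ is $\Delta$-invariant. Suppose that $v\in\Omega$ and that $\langle v,\delta_1\rangle=\cos t$ is rational, with $0<t<\pi/2$. Then $\Omega$ contains all unit vectors $v'$ with $\langle v',v\rangle=\cos t$, since they form the orbit of $\delta_1$ under the stabilizer of $v$. Let $0<t'<2t$ with $\cos t'$ rational. We can arrange that $\langle v',\delta_1\rangle=\cos t'$, because the prescribed Gram matrix of $\delta_1,v,v'$ has determinant $(1-\cos t')(\cos t'-\cos2t)>0$. Repeating this, we find a vector of $\Omega$ orthogonal to $\delta_1$. Hence $\delta_2\in\Omega$, and (i) applies.
\end{proof}

\begin{lemma}\label{six}
Let $8k\leq n<16k$, and define $\iota:\GG_8\to\GG_n$ by $\iota(g)=1_{n-8k}\oplus(g\otimes1_k)$. There are $c_1,\dots,c_6\in\GG_n(\QQ)$ such that the groups $c_r\iota(\GG_8)c_r^{-1}$ generate $\GG_n$ as an algebraic group.
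\end{lemma}
\begin{proof}
The condition that the six Lie algebras generate $\mathfrak{sl}_n$ is Zariski open in $SL_n(\CC)^6$, where $\GG_n(\QQ)^6$ is Zariski dense. So it suffices to satisfy it with complex matrices.

Let $A,A'$ be invertible matrices generating the algebra $M_k(\CC)$. Conjugate $\mathfrak{sl}_8\otimes1_k$ by $1$, by $\diag(A,1,\dots,1)$ and by $\diag(A',1,\dots,1)$. For distinct $a,b,c$, the matrix units satisfy $[E_{ab}\otimes X,E_{bc}\otimes X']=E_{ac}\otimes XX'$. So the Lie algebra generated by the three conjugates contains $E_{ab}\otimes M_k(\CC)$ for all $a\neq b$, and is $\mathfrak{sl}_{8k}$ on the last $8k$ coordinates. Three further conjugates give $\mathfrak{sl}_{8k}$ on the first $8k$ coordinates. These two overlapping blocks generate $\mathfrak{sl}_n$.
\end{proof}

Let $\GG_\infty(\QQ)$ be the union of the groups $\GG_m(\QQ)$ under $g\mapsto g\oplus1$. Let $\overline Y$ be the free product of eight copies of $\Alt(5)$, and let $\overline y\in\overline Y$ be the product of the eight copies of $(12)(34)$.

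\begin{lemma}\label{word}
Every $g\in\GG_\infty(\QQ)$ is the image of $\overline y$ under a homomorphism $\overline Y\to\GG_\infty(\QQ)$.
\end{lemma}
\begin{proof}
Call an element \emph{special} if it is the image of $(12)(34)$ under a homomorphism $\Alt(5)\to\GG_\infty(\QQ)$. Conjugates of special elements are special, and so are products of an even number of disjoint transpositions.

Let $m$ be even, and let $h_1,\dots,h_k\in\GG_m(\QQ)$ satisfy $h_1\cdots h_k=1$. With $\gamma=\diag(h_1,h_1h_2,\dots,h_1\cdots h_k)$ and $t$ the cyclic shift of the blocks, we have
$$\diag(h_1,\dots,h_k)=t\cdot\gamma^{-1}t^{-1}\gamma .$$
Now $t$ is a product of two involutive permutations of the blocks, and these are special. So $\diag(h_1,\dots,h_k)$ is a product of four special elements. By permuting blocks, we see that this remains true if the product of the $h_i$ is $1$ in some other order.

Since $\GG_\infty(\QQ)$ is perfect, we can write $g=h_1\cdots h_k$ in some $\GG_m(\QQ)$ with $m$ even, where the product of the $h_i$ in another order is $1$. Then
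$$g\oplus1=\diag(g,h_1^{-1},\dots,h_k^{-1})\,\diag(1,h_1,\dots,h_k)$$
is a product of eight special elements.
\end{proof}

\subsection{Two spectral estimates}
The first estimate is where finite representations differ from finite dimensional ones. It has no analogue for the representations of $SU(n)$, in which the subgroups involved may be arbitrarily close to each other.

\begin{lemma}\label{angle}
Let $m,n\geq 6$, and let $\iota_1,\dots,\iota_k:\GG_m\to\GG_n$ be homomorphisms over $\QQ$ whose images generate the algebraic group $\GG_n$. For $N$ sufficiently divisible, $\iota_r(\La_m(6))\subset\La_n(N)$ for all $r$, and the following holds. Let $\pi$ be a finite representation of $\La_n(N)$ without non-zero invariant vectors, and let $\Pi_r$ be the projection onto the $\iota_r(\La_m(6))$-invariant vectors. Then
$$\|\Pi_1\cdots\Pi_k\|\leq 1/4 .$$
\end{lemma}
\begin{proof}
We may assume that the $\iota_r$ are defined over $\ZZ[1/N]$ and that $\pi$ is irreducible. By (F2) and (F3), $\pi$ and the $\Pi_r$ are tensor products over the primes $\ell\nmid N$. So it suffices to prove the estimate, for all large $\ell$, when $\pi$ is a non-trivial irreducible representation of $\GG_n(\ZZ_\ell)$ and $\Pi_r$ is the average over $\iota_r(\GG_m(\ZZ_\ell))$. By (F5) and Jordan's theorem on finite linear groups, $\dim\pi\geq d_\ell$ for some numbers $d_\ell\to\infty$.

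Put $A=\Pi_1\cdots\Pi_k$, and let $X=\GG_m^{2ks}$ for an integer $s$. Then $(AA^*)^s=\pi(\nu)$, where $\nu$ is the image of the Haar measure of $X(\ZZ_\ell)$ under a product map $f:X\to\GG_n$. The group $\GG_n$ is a finite product of the groups $\iota_r(\GG_m)$ \cite[Proposition 2.2]{Bor}. So we can fix $s$, independent of $\ell$, such that $f$ is dominant. Then $f$ is smooth on a dense open set $X'\subset X$, and this remains true over $\ZZ_\ell$ for almost all $\ell$.

Write $\nu=\nu'+\nu''$, where $\nu'$ comes from the points which reduce into $X'(\FF_\ell)$. Below, $C$ denotes constants independent of $\ell$. As $X\setminus X'$ has smaller dimension than $X$, the mass of $\nu''$ is at most $C/\ell$. By Hensel's lemma, $f$ sends the uniform probability on the residue class of a point $x\in X'(\FF_\ell)$ to the uniform probability on the residue class of $f(x)$. The fibres of $X'(\FF_\ell)\to\GG_n(\FF_\ell)$ have at most $C\ell^{\dim X-\dim\GG_n}$ points. Hence $\nu'$ has a density bounded by $C$. By the Plancherel formula, $\|\pi(\nu')\|^2\leq C/\dim\pi$. Therefore
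$$\|A\|^{2s}\leq C/\ell+(C/d_\ell)^{1/2},$$
and the right hand side tends to $0$.
\end{proof}

Let $L$ be the free group of rank $6$, mapped onto $SL_3(\ZZ)$ by means of the elementary matrices.

\begin{lemma}\label{rel}
There is an absolute constant $C$ with the following property. Let $Q_0$ be a finite quotient of $L$, and let $Q=SL_3(\FF_p)$ for a prime $p$ which is large in terms of $|Q_0|$. Then $L\to Q_0\times Q$ is onto. Moreover, for every finite representation $\pi$ of $Q_0\times Q$, every vector $\xi$ and every $q\in Q$,
$$\|\pi(1,q)\xi-\xi\|^2\leq C\,\En(\xi),$$
where $\En$ refers to the basis of $L$.
\end{lemma}
\begin{proof}
Take $p$ so large that the non-trivial irreducible representations of $Q$ have dimension at least $2|Q_0|$. Then $Q$ and $Q_0$ have no common non-trivial quotient, which gives the surjectivity.

It is enough to bound $\En(\xi)$ from below for a unit vector $\xi$ in $\sigma\otimes\tau$, where $\sigma\in\widehat{Q_0}$ and $\tau\in\widehat Q$ is non-trivial. Let $A$ be the positive operator of trace $1$ on the space of $\tau$ obtained as the partial trace of the projection onto $\CC\xi$. Its rank is at most $\dim\sigma\leq\frac12\dim\tau$. So the Hilbert--Schmidt distance from $A^{1/2}$ to the scalars is at least $1/\sqrt2$. Let $\kappa_0$ be a Kazhdan constant of $SL_3(\ZZ)$, and apply it to the conjugation representation of $\tau$. With the Powers--St{\o}rmer inequality, we get for some generator $s$
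$$\kappa_0^2/2\leq\|\tau(s)A^{1/2}\tau(s)^{-1}-A^{1/2}\|_2^2\leq\|\tau(s)A\tau(s)^{-1}-A\|_1\leq2\,\En(\xi)^{1/2}.\qedhere$$
\end{proof}

\section{Proof of Theorems~\ref{A} and \ref{B}}\label{S:main}

\subsection{An amenable wreath product}
Let $T$ be the commutator subgroup of the topological full group of an infinite minimal subshift. It is infinite, simple and finitely generated \cite{Mat}, amenable \cite{JM}, and locally embeddable into finite groups (LEF) \cite{GM}. It contains all finite alternating groups. Every non-empty clopen set supports an involution of $T$ and an element of $T$ of infinite order. So $T$ contains a subgroup $\bigoplus_{j\geq0}\langle a_j\rangle$, where $a_0$ has order $2$ and the other $a_j$ have infinite order.

By choosing representatives for the left cosets of this subgroup, we obtain coordinates $\nu_0:T\to\ZZ/2\ZZ$ and $\nu_j:T\to\ZZ$ for $j\geq 1$, all vanishing at $1$. Right multiplication by $a_j$ adds $1$ to $\nu_j$ and does not change the other coordinates.

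Let $H=T\wr T$. This group is finitely generated, amenable and LEF \cite{VG}. Being generated by two infinite simple subgroups, it is perfect and has no non-trivial finite quotient. We write its elements as pairs $(\alpha,k)$, with $k\in T$ and $\alpha:T\to T$ finitely supported. We view $a_j$ as an element of the lamp group at $1$. So $(\alpha,k)a_j$ is obtained from $(\alpha,k)$ by replacing $\alpha(k)$ with $\alpha(k)a_j$. For $b$ in the acting copy of $T$, we have $(\alpha,k)b=(\alpha,kb)$.

\subsection{The presentations}
We fix a free group of finite rank
$$F=E*Y*P*\langle x\rangle*\langle z\rangle,\qquad P=P_1*P_2*\mathop{\ast}_{1\leq r\leq6,\ 1\leq i\leq i_0}L_{r,i}.$$
Its basis $S$ is a union of bases of the factors. Each $L_{r,i}$ is a copy of $L$, and we fix epimorphisms
$$E\to H,\quad Y\to\overline Y,\quad P_1\to\La*\La,\quad P_2\to\langle a,b\mid a^2,b^3,(ab)^7\rangle,\quad L_{r,i}\to SL_3(\ZZ).$$
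The last three kinds give an epimorphism of $P$ onto a free product $\overline P$. Both $\overline Y$ and $\overline P$ are perfect. Let $\vfi:F\to H$ extend $E\to H$ and be trivial on the other factors. Choose finitely many $y_i,y_i'\in Y$ such that $\prod_i[y_i,y_i']$ maps to $\overline y$.

Let $K\subset\Ker\vfi$ be the subgroup generated by
\begin{itemize}
\item $x$, $z$, and the kernels of $E\to H$, $Y\to\overline Y$ and $P\to\overline P$;
\item the commutators $[g,eg'e^{-1}]$, where $e\in E$ satisfies $\vfi(e)=a_0$, and $g,g'$ lie both in $Y$ or both in $P$.
\end{itemize}

\begin{lemma}\label{K}
If $\theta$ is a homomorphism defined on $F$ and $\theta(E)$ is finite, then $\theta(K)=\theta(F)$.
\end{lemma}
\begin{proof}
As $H$ has no non-trivial finite quotient, $\theta(E\cap\Ker\vfi)=\theta(E)$. So there is $e\in E$ with $\vfi(e)=a_0$ and $\theta(e)=1$. Hence $\theta(K)$ contains $\theta([Y,Y])$ and $\theta([P,P])$. Since $\overline Y$ and $\overline P$ are perfect, it contains $\theta(Y)$ and $\theta(P)$.
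\end{proof}

Our relators are the powers $u_j^{p_j}$, for $j\geq1$, of words of the form
\begin{equation}\label{uj}
u_j=w_j\cdot(e_jxe_j^{-1})(e_j^{-1}xe_j)\cdot v_j\cdot e_j',\qquad v_j=\prod_i[y_i,e_jy_i'e_j^{-1}].
\end{equation}
Here $w_j\in K$, and $e_j,e'_j\in E$ satisfy $\vfi(e_j)=a_j$ and $\vfi(e_j')=b_j$, where $b_j$ is an element of the acting copy of $T$ of prime order $p_j\geq2^{j+2}$. For $0\leq n\leq\infty$, put
$$\Ga_n=\langle S\mid u_j^{p_j}=1\text{ for }j\leq n\rangle .$$
Since $\vfi(u_j)=b_j$, the map $\vfi$ factors through $\Ga_n$. The words $u_j$ will be chosen in Section~\ref{SS:end}. Until then they are arbitrary words of the form \eqref{uj}.

\subsection{Labellings}
A \emph{labelling} with values in a group $\Phi$ is a map $\la:H\times S\to\Phi$. It extends uniquely to $H\times F$ by the rule
$$\la(h,uv)=\la(h,u)\,\la(h\vfi(u),v).$$
So $\la(h,u)$ is the product of the labels along the path from $h$ which spells $u$ in the Cayley graph of $H$. We call $\la$ a \emph{solution} for $\Ga_n$ if $\la(h,u_j^{p_j})=1$ for all $h\in H$ and $j\leq n$, that is, if
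\begin{equation}\label{cell}
\la(h,u_j)\,\la(hb_j,u_j)\cdots\la(hb_j^{p_j-1},u_j)=1 .
\end{equation}
For $h=(\alpha,k)$, this equation depends only on the triple $(j,\alpha,C)$, where $C=k\langle b_j\rangle$. We call such a triple a \emph{cell}.

For each $j\leq n$ and each left coset $C$ of $\langle b_j\rangle$ in $T$, choose four elements $k_i(j,C)\in C$, $i\in\ZZ/4\ZZ$, so that $(i,j,C)\mapsto k_i(j,C)$ is injective. This is possible by Hall's marriage theorem for families of finite sets. Indeed, a finite family consisting of $m_j$ cosets of $\langle b_j\rangle$ for each $j$ covers at least $\max_jp_jm_j$ points, and this is at least $4\sum_jm_j$ because $\sum_j4/p_j\leq1$.

The next lemma explains the role of $x$ in \eqref{uj}.

\begin{lemma}\label{pivot}
There are a function $\psi:H\to\ZZ_{\geq0}$ and an injection $c\mapsto h(c)$ from the set of cells to $H$ with the following property. The equation of the cell $c$ contains the label $\la(h(c),x)$ exactly once, and all other labels $\la(h,x)$ in it satisfy $\psi(h)<\psi(h(c))$.
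\end{lemma}
\begin{proof}
Let $\zeta(\nu)=2\nu$ for $\nu\geq0$ and $\zeta(\nu)=-\nu$ for $\nu<0$. For $t\in T$, let $\gamma(t,j)=3$ if $t=k_0(j,t\langle b_j\rangle)$, and $\gamma(t,j)=1$ otherwise. Put
$$\psi(\alpha,k)=\psi(\alpha)=\sum_{t\in T}\ \sum_{1\leq j\leq n}\gamma(t,j)\,\zeta(\nu_j(\alpha(t))).$$
This is a finite sum. Let $c=(j,\alpha,C)$ and $k_0=k_0(j,C)$. Define $h(c)=(\alpha,k_0)a_j$ if $\nu_j(\alpha(k_0))\geq0$, and $h(c)=(\alpha,k_0)a_j^{-1}$ otherwise. The second coordinate of $h(c)$ determines $j$ and $C$. The sign of $\nu_j$ on its lamp at $k_0$ then determines the exponent of $a_j$, and hence $\alpha$. So $c\mapsto h(c)$ is injective.

For $w\in K$, the only $x$-label which can occur in $\la(h,w)$ is $\la(h,x)$. So the $x$-labels in the equation of $c$ lie at the points $(\alpha,k)$ and $(\alpha,k)a_j^{\pm1}$ for $k\in C$, and those of the second kind occur once each. We have $\psi(h(c))\geq\psi(\alpha)+3$. For $k\neq k_0$, we have $\psi((\alpha,k)a_j^{\pm1})\leq\psi(\alpha)+2$. Finally, $\psi$ is strictly larger at $h(c)$ than at the other one of the two points $(\alpha,k_0)a_j^{\pm1}$.
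\end{proof}

We call the labels $\la(h(c),x)$ \emph{pivots}, and all other labels \emph{free}. By induction on $\psi$, every choice of the free labels extends to a unique solution, and each pivot is a word in finitely many free labels.

\begin{lemma}\label{free}
For $0\leq n\leq\infty$, the kernel of $\Ga_n\to H$ is free.
\end{lemma}
\begin{proof}
This kernel is the fundamental group of the Cayley graph of $(H,S)$ with a disc attached for each cell. Choose a spanning tree. It contains no $x$-edge, since these edges are loops. Homomorphisms from the kernel to a group $\Phi$ correspond to solutions which are trivial on the tree, and so to arbitrary choices of the remaining free labels.
\end{proof}

The factors $v_j$ in \eqref{uj} allow us to cut off a solution.

\begin{lemma}\label{cut}
Let $n<\infty$ and let $\Sigma\subset H$ be finite. Let $\la$ be a solution with values in $\GG_\infty(\QQ)$, with only finitely many non-trivial free labels. Then there is a solution $\la'$ with values in $\GG_\infty(\QQ)$ which has only finitely many non-trivial labels, and which differs from $\la$ only at pairs $(h,s)$ with $h\notin\Sigma$ and $s\in\{x\}\cup Y$.
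\end{lemma}
\begin{proof}
Let $B\supset\Sigma$ be a finite set containing the positions of all non-trivial free labels. Call a cell \emph{near} if its boundary path meets $B$ or one of the sets $Ba_l^{\pm1}$, $0\leq l\leq n$. There are finitely many near cells. By Lemma~\ref{pivot}, there is a finite set $X\supset\Sigma$ which contains $h(c)$ for each near cell $c$ and has the following property: whenever $h(c)\in X$, all $x$-labels in the equation of $c$ lie at points of $X$.

Replace $\la(h,x)$ by $1$ for $h\notin X$. Only finitely many labels are now non-trivial, so the set $\mathcal D$ of cells whose equation fails is finite. It contains no near cell. We repair these cells by changing $Y$-labels.

For a coset $C$ of $\langle b_j\rangle$, define
$$\chi_{j,C}(\alpha)=\sum_{k\in C}\Big(\nu_j(\alpha(k))+2\sum_{l\geq 0,\ l\neq j}\nu_l(\alpha(k))\Big)\in\ZZ/4\ZZ .$$
For $k\in C$, right multiplication of $(\alpha,k)$ by $a_l$ adds $1$ to $\chi_{j,C}$ if $l=j$, and adds $2$ otherwise. For $c=(j,\alpha,C)\in\mathcal D$, put $i=\chi_{j,C}(\alpha)$ and $t_c=(\alpha,k_i(j,C))$. Let $Z$ be the set of all the points $t_c$ and $t_ca_j$.

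The second coordinate of a point of $Z$ determines $(i,j,C)$. The value of $\chi_{j,C}$ is $i$ at $t_c$ and $i+1$ at $t_ca_j$. So these $2|\mathcal D|$ points are distinct, and
\begin{equation}\label{sparse}
\text{if }h,\,ha_l\in Z,\text{ then }h=t_c\text{ for a cell }c=(l,\alpha,C)\in\mathcal D .
\end{equation}
In particular, $Z\cap Za_0=\emptyset$. As no cell of $\mathcal D$ is near, the $Y$-labels are trivial on $Z$ and on the sets $Za_l^{\pm1}$, $0\leq l\leq n$.

Suppose that, at each $h\in Z$, we replace the homomorphism $\la(h,\cdot)|_Y$ by one which factors through $\overline Y$. Then no value $\la(h,w)$ with $h\in H$ and $w\in K$ changes. It suffices to check this on the generators of $K$, where it is clear except for $[g,eg'e^{-1}]$ with $g,g'\in Y$. Such a commutator involves the $Y$-labels at $h$ and $ha_0$. If one of these points is in $Z$, the other carries trivial $Y$-labels, so the value is $1$ both before and after the change. By \eqref{sparse}, the same argument shows that $\la(h,v_l)$ does not change unless $h=t_c$ for a cell $c=(l,\alpha,C)\in\mathcal D$.

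For $c=(j,\alpha,C)\in\mathcal D$, the factor $\la(t_c,v_j)$ occurs once in the equation of $c$ and in no other equation. So there is a value $g_c$ of this factor for which that equation holds. By Lemma~\ref{word}, there is $f:\overline Y\to\GG_\infty(\QQ)$ with $f(\overline y)=g_c$. Use $f$ as the $Y$-labelling at $t_c$, and $\la(t_c,e_j)^{-1}f(\cdot)\la(t_c,e_j)$ at $t_ca_j$. Then $\la(t_c,v_j)=g_c$, and all equations hold.
\end{proof}

\subsection{Approximation by arithmetic representations}
Let $\kappa>0$. We call an epimorphism $\theta:F\to\Theta$ \emph{$\kappa$-good} if the groups $\theta(E)$ and $\theta(L_{r,i})$ are finite, and if $\En(\xi)\geq\kappa\|\xi\|^2$ in every finite representation of $\Theta$ without non-zero invariant vectors. Here $\En$ refers to $S$. The following proposition is the heart of the proof.

\begin{proposition}\label{key}
There is an absolute constant $\kappa>0$ with the following property. Let $n<\infty$, let $\theta:F\to\Theta$ be $\kappa$-good, let $f\in\CC[F]$ and let $\eps>0$. Then there are $D\geq 8$, a multiple $N$ of $6D$, and an epimorphism $\rho:\Ga_n\to\La_D(N)\subset SU(D)$ such that
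\begin{itemize}
\item[(i)] $\|\rho(f)\|>\|f\|_{C^*(\Ga_n)}-\eps$;
\item[(ii)] $(\theta,\rho):F\to\Theta\times\La_D(N)$ is a $\kappa$-good epimorphism.
\end{itemize}
\end{proposition}

\begin{proof}
A solution $\la$ with values in $U(d)$ defines a representation of $\Ga_n$ on $\ell^2(H,\CC^d)$ by
\begin{equation}\label{pil}
(\pi_\la(u)\xi)(h)=\la(h,u)\,\xi(h\vfi(u)).
\end{equation}

\medskip
$\bullet$ \emph{First step.} We claim that there are a solution $\la_1$ with values in some $\Alt(d)$, having only finitely many non-trivial free labels, and a finitely supported unit vector $\xi$ such that
\begin{equation}\label{norm}
\|\pi_{\la_1}(f)\xi\|>\|f\|_{C^*(\Ga_n)}-\eps .
\end{equation}

Let $M$ be the kernel of $\Ga_n\to H$. Since $H$ is amenable, every unitary representation $\sigma$ of $\Ga_n$ is weakly contained in $\sigma\otimes\ell^2(H)=\Ind_M^{\Ga_n}(\sigma|_M)$. By Lemma~\ref{free}, $M$ is free. So it has property FD, by \cite[Theorem 2.2]{LS} applied to its finitely generated free factors. Hence $\sigma|_M$ is weakly contained in the family of all representations $\tau:M\to\Alt(d)\subset U(d)$, $d\geq 1$. By continuity of induction \cite[Appendix F]{BHV}, one of them satisfies $\|(\Ind\tau)(f)\|>\|f\|_{C^*(\Ga_n)}-\eps$.

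Let $h\mapsto\tilde h$ be a section of $\Ga_n\to H$. Then $\Ind\tau$ is equivalent to $\pi_\la$ for the solution $\la(h,u)=\tau(\tilde h\,u\,\widetilde{h\vfi(u)}{}^{-1})$. So \eqref{norm} holds for $\la$ and some finitely supported $\xi$. This inequality involves only finitely many free labels. We replace all other free labels by $1$, and the claim follows.

\smallskip
Put $\xi_u=\pi_{\la_1}(u)\xi$, where $u$ runs over the terminal subwords, including the empty one, of the words in the support of $f$. Fix a finite set $\Sigma\subset H$, with $\Sigma a_0=\Sigma$, which contains the supports of all $\xi_u$ and the positions of all non-trivial free labels of $\la_1$.

\medskip
$\bullet$ \emph{Second step.} We pass to a finite dimensional representation $\pi$ of $\Ga_n$.

Let $R\in\GG_{2d}(\QQ)$ rotate each plane $\langle\delta_i,\delta_{d+i}\rangle$, $1\leq i\leq d$, by a small angle $t>0$ with rational sine and cosine. For $h\in\Sigma$, replace the free label $\la_1(h,z)$ by $\la_1(h,z)R$. Recompute the pivots, and then apply Lemma~\ref{cut}. We obtain a solution $\la$ with finitely many non-trivial labels. It takes its values in $\GG_m(\QQ)$ for every large $m$. We shall specify $m\geq2d+3$ in the fifth step. The $E$-labels and $P$-labels of $\la$ are those of $\la_1$. On $\Sigma\times S$, the labelling $\la$ tends to $\la_1$ as $t\to0$.

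Since $H$ is LEF, there is an epimorphism $\overline\vfi$ of $F$ onto a finite group $\overline H$ which kills the same words as $\vfi$ up to any prescribed length. We take this length large enough for all of the following to hold.
\begin{itemize}
\item $\overline H$ is perfect, and $\overline\vfi$ factors through $\Ga_n$.
\item A large ball in the Cayley graph of $H$ is identified with a ball in that of $\overline H$. It contains $a_0$, the set $\Sigma$, and the boundary paths of all cells meeting the support of $\la$. In $\overline H$, we still have $a_0^2=1$ and $\Sigma a_0=\Sigma$.
\item Fix expressions for $w_1,\dots,w_n$ in the generators of $K$. Then $\overline\vfi(e)=a_0$ for each commutator $[g,eg'e^{-1}]$ which occurs in them. Also $\overline\vfi(e_0)=a_0$, where $e_0\in E$ is a lift of $a_0$ fixed once and for all.
\end{itemize}
Copy $\la$ to this ball of $\overline H$, and extend it by $1$. The equations \eqref{cell} remain valid. So formula \eqref{pil}, with $\overline H$ in place of $H$, defines a representation $\pi$ of $\Ga_n$ on $\CC^J$, where $J=\overline H\times\{1,\dots,m\}$. Put $D=|J|$. As $\overline H$ is perfect, $\pi$ takes its values in $\GG_J(\QQ)=\GG_D(\QQ)$.

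Choose $U\subset\overline H$ with $\overline H=U\sqcup Ua_0$, and put
$$V=\Sigma\times\{1,\dots,d\},\qquad W=J\setminus V,$$
$$W_0=W\cap(U\times\{1,\dots,m\}),\qquad W_1=W\setminus W_0 .$$
The group $\pi(P)$ is a group of permutations of $V$, independent of $m$, and it fixes $W$ pointwise. The group $\pi(E)$ consists of permutations of $J$. If $e\in E$ and $\overline\vfi(e)=a_0$, then $\pi(e)$ preserves $V$ and exchanges $W_0$ and $W_1$.

\medskip
$\bullet$ \emph{Third step.} Let $\mu:P\to\GG_{W_0}(\QQ)$ be any homomorphism which factors through $\overline P$. Define $\rho:F\to\GG_D(\QQ)$ by $\rho(g)=\pi(g)\mu(g)$ for $g\in P$, and by $\rho=\pi$ on the other factors of $F$. We claim that $\rho$ factors through $\Ga_n$, and that (i) holds if $t$ was chosen small enough, independently of $\overline H$, $m$ and $\mu$.

Indeed, $\rho=\pi$ on the kernel of $P\to\overline P$. Consider a commutator $[g,eg'e^{-1}]$ with $g,g'\in P$ and $\overline\vfi(e)=a_0$. Its images under $\rho$ and $\pi$ agree on $\CC^V$. Both are trivial on $\CC^W$, because $\mu(g)$ and $\pi(e)\mu(g')\pi(e)^{-1}$ are supported on the disjoint sets $W_0$ and $W_1$. So $\rho(w_j)=\pi(w_j)$ for $j\leq n$. The rest of $u_j$ does not involve $P$. Hence $\rho(u_j)=\pi(u_j)$, and $\rho$ factors through $\Ga_n$.

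The vectors $\xi_u$ lie in $\CC^V$, where $\mu$ acts trivially. Let $su$ be one of our terminal subwords, with $s$ a letter. Then $\rho(s)\xi_u=\pi(s)\xi_u$. The distance from this vector to $\xi_{su}$ is at most the largest distance between $\la$ and $\la_1$ on $\Sigma\times S$. So (i) follows from \eqref{norm} for small $t$.

\medskip
$\bullet$ \emph{Fourth step.} Let $\Omega_0=\{1,e_0\}\cup(S\cap E)^{-1}$ and $\Omega=\Omega_0\cup z^{-1}\Omega_0$. This finite set depends on none of our data. We claim that the groups $\pi(g)\GG_{W_0}(\QQ)\pi(g)^{-1}$, for $g\in\Omega$, generate $\GG_D(\QQ)$.

For $g=e_0$ we obtain $\GG_{W_1}(\QQ)$. There is $s\in S\cap E$ such that $U\overline\vfi(s)$ meets both $U$ and $Ua_0$; otherwise the perfect group $\overline H$ would act non-trivially on the set $\{U,Ua_0\}$. Then $\pi(s^{-1})W_0$ meets both $W_0$ and $W_1$ in at least three points. By Lemma~\ref{gen}(i), the group generated by the conjugates under $\Omega_0$ contains $\GG_W(\QQ)$.

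We have $\pi(z)=z_0\widetilde R$, where $z_0$ is a permutation of $V$, and $\widetilde R$ acts as $R$ over each point of $\Sigma$ and trivially elsewhere. So the group generated by all the conjugates also contains $\widetilde R^{-1}\GG_W(\QQ)\widetilde R$. Let $v=(h,i)\in V$. Let $I$ consist of $v$, of $(h,d+i)$ and of three points $(h,j)$ with $j>2d$. Our group contains the stabilizers in $\GG_I(\QQ)$ of $\delta_v$ and of $\widetilde R^{-1}\delta_v$. By Lemma~\ref{gen}(ii), it contains $\GG_I(\QQ)$. The claim now follows from Lemma~\ref{gen}(i).

\medskip
$\bullet$ \emph{Fifth step.} We choose $m$ and $\mu$, and we claim that $\rho(F)=\La_D(N)$ for $N$ sufficiently divisible.

The groups $Q_{r,i}=(\theta,\pi)(L_{r,i})$ are finite and do not depend on $m$. Let $p$ be an odd prime which is large in terms of these groups, as in Lemma~\ref{rel}, and in terms of the data of the second step. Put $Q=SL_3(\FF_p)$ and write $|Q|=8k$. Since $|W_0|=(m|\overline H|-d|\Sigma|)/2$, we can choose $m$ with $8k\leq|W_0|<16k$.

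Let $\iota:\GG_8\to\GG_{W_0}$ and $c_1,\dots,c_6$ be as in Lemma~\ref{six}. Fix an involution $q\in Q$. Let $\tau$ be the regular permutation representation of $Q$ on the last $8k$ points of $W_0$, numbered so that $\tau(q)=\iota(\omega)$. We define $\mu$ on the factors of $P$ as follows.
\begin{itemize}
\item On $L_{r,i}$, it is the composition of $L_{r,i}\to SL_3(\ZZ)\to Q$ with the conjugate of $\tau$ by $c_r\iota(g_i)$.
\item On $P_2$, it is an epimorphism onto $\Alt(W_0)$ which factors through the $(2,3,7)$ triangle group. This exists as soon as $|W_0|\geq168$ \cite{Con}.
\item On $P_1$, it is an epimorphism onto $\La_8(N)$, acting on eight given points of $W_0$, which factors through $\La*\La$ (Lemma~\ref{inter}(ii)).
\end{itemize}
Only the last of these depends on $N$. So $\rho(F)\subset\La_D(N)$ for $N$ sufficiently divisible.

The group $\rho(P_1\cap\Ker\pi)$ is normal in $\La_8(N)$, of index at most $|\pi(P)|$. So it equals $\La_8(N)$ once $N$ is divisible by all primes up to $|\pi(P)|$. In the same way, $\rho(P_2\cap\Ker\pi)=\Alt(W_0)$, as $p$ is large. Hence $\rho(F)$ contains the group $\Delta_N$ generated by $\La_8(N)$, $\Alt(W_0)$, $\pi(E)$ and $\pi(z)$.

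The directed union of the $\Delta_N$ contains $\GG_8(\QQ)$ and $\Alt(W_0)$. By Lemma~\ref{gen}(i) it contains $\GG_{W_0}(\QQ)$, and by the fourth step it equals $\GG_D(\QQ)$. Since $\La_D(6)$ is finitely generated, it lies in $\Delta_N$ for $N$ sufficiently divisible. As $\Delta_N\supset\La_8(N)$, Lemma~\ref{inter}(i) gives $\Delta_N=\La_D(N)$, and the claim is proved.

\medskip
$\bullet$ \emph{Sixth step.} We claim that (ii) holds for $N$ sufficiently divisible.

The groups $\rho(E)$ and $\rho(L_{r,i})$ are finite. For $g\in\Omega$ and $1\leq r\leq6$, let $\iota_{g,r}:\GG_8\to\GG_D$ be the conjugate of $\iota$ by $\pi(g)c_r$. These maps do not depend on $N$. By Lemma~\ref{six} and the fourth step, their images generate the algebraic group $\GG_D$. So we may assume that the conclusion of Lemma~\ref{angle} holds for them.

By Lemma~\ref{rel}, there is $l_{r,i}\in L_{r,i}$ with image $(1,q)$ in $Q_{r,i}\times Q$. For $g\in\Omega$, we have $\rho(g)=\pi(g)$, and so
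\begin{equation}\label{slot}
(\theta,\rho)(g\,l_{r,i}\,g^{-1})=\big(1,\ \iota_{g,r}(g_i\omega g_i^{-1})\big).
\end{equation}
Therefore the normal subgroup $\rho(\Ker\theta)$ of $\La_D(N)$ contains all the groups $\iota_{g,r}(\La)$. It has finite index by (F1), and the finite quotient is trivial by Lemma~\ref{angle}. So $(\theta,\rho)$ is onto.

Let $\sigma$ be a non-trivial irreducible finite representation of $\Theta\times\La_D(N)$, and let $\eta$ be a unit vector. If $\sigma$ is trivial on $\La_D(N)$, then $\En(\eta)\geq\kappa$ because $\theta$ is $\kappa$-good. Otherwise, $\sigma$ has no non-zero $\La_D(N)$-invariant vector. The group $L_{r,i}$ acts through $Q_{r,i}\times Q$, so Lemma~\ref{rel} bounds $\|\sigma(l_{r,i})\eta-\eta\|$. Since $\Omega$ is a fixed set of words, there is an absolute constant $C_1$ with
$$\|\sigma(g\,l_{r,i}\,g^{-1})\eta-\eta\|\leq C_1\En(\eta)^{1/2}\qquad\text{for all }g\in\Omega\text{ and all }r,i .$$
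Let $\Pi_{g,r}$ be the projection onto the $\iota_{g,r}(\La)$-invariant vectors. The elements $g_i\omega g_i^{-1}$ generate the fixed Kazhdan group $\La$. So \eqref{slot} gives $\|\eta-\Pi_{g,r}\eta\|\leq C_2\En(\eta)^{1/2}$, with $C_2$ absolute. By Lemma~\ref{angle},
$$\frac34\leq\Big\|\eta-\Big(\prod_{g,r}\Pi_{g,r}\Big)\eta\Big\|\leq\sum_{g,r}\|\eta-\Pi_{g,r}\eta\|\leq6|\Omega|\,C_2\,\En(\eta)^{1/2}.$$
The proposition follows, with $\kappa=(8|\Omega|C_2)^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}\label{SS:end}
Let $(f_n)_{n\geq1}$ be a sequence in which every element of the group algebra $\QQ(\sqrt{-1})[F]$ occurs infinitely often. Let $(q_n)_{n\geq1}$ enumerate the quotient maps from $F$ onto its finite quotients. We construct representations $\rho_n$, $\kappa$-good epimorphisms $\theta_n=(\rho_1,\dots,\rho_n)$ and words $u_n$ by induction. We start with $\Ga_0=F$ and the trivial map $\theta_0$.

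Suppose that $\Ga_{n-1}$ and $\theta_{n-1}$ are given. Proposition~\ref{key} provides an epimorphism $\rho_n:\Ga_{n-1}\to\La_{D_n}(N_n)$ such that $\theta_n=(\theta_{n-1},\rho_n)$ is $\kappa$-good and
\begin{equation}\label{approx}
\|\rho_n(f_n)\|>\|f_n\|_{C^*(\Ga_{n-1})}-1/n .
\end{equation}
Choose $b_n$ of prime order $p_n>\max(2^{n+2},|q_n(F)|)$, and choose $e_n$ and $e_n'$. Apply Lemma~\ref{K} to $(\theta_n,q_n)$. It shows that, as $w_n$ runs over $K$, the element $(\theta_n,q_n)(u_n)$ runs over all of $(\theta_n,q_n)(F)$. So we can choose $w_n$ such that
\begin{equation}\label{kill}
\theta_n(u_n)=1,\qquad\text{and}\qquad q_n(u_n)\neq1\ \text{ unless }\ q_n(\Ker\theta_n)=\{1\}.
\end{equation}
This completes the induction. Put $\Ga=\Ga_\infty$. Item (iii) follows from Lemma~\ref{free}, and it shows that $\Ga$ is infinite.

The representation $\rho_n$ kills $u_j^{p_j}$ for $j<n$ by construction, and for $j\geq n$ by \eqref{kill}. So it is a representation of $\Ga$. As $\Ga$ is a quotient of $\Ga_{n-1}$, inequality \eqref{approx} gives $\|\rho_n(f_n)\|>\|f_n\|_{C^*(\Ga)}-1/n$. Hence $\bigoplus_n\rho_n$ is isometric on a dense subset of $C^*(\Ga)$, and so it is faithful. This proves (i).

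Suppose that $q_n$ factors through $\Ga$. Then $q_n(u_n)^{p_n}=1$, and so $q_n(u_n)=1$ by the choice of $p_n$. By \eqref{kill}, $q_n$ factors through $\theta_n$. Thus every finite representation of $\Ga$ factors through one of the $\kappa$-good maps $\theta_n$. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{B}}
Write $\La^{(n)}=\La_{D_n}(N_n)$, and let $M_n$ be the kernel of the epimorphism $\Ga\to\La^{(1)}\times\dots\times\La^{(n)}$. We have seen that every finite quotient of $\Ga$ kills some $M_n$. So $\Prof(\Ga)=\prod_n\Prof(\La^{(n)})$, and (F3) gives the first formula.

We claim that every finite dimensional unitary representation $\sigma$ of $\Ga$ also kills some $M_n$. The finitely generated linear group $\sigma(\Ga)$ has a normal subgroup of finite index which is residually a finite $\ell$-group, for some prime $\ell$. Its preimage $\Ga'\subset\Ga$ contains some $M_n$. The closure of $M_n$ in the open subgroup $\Prof(\Ga')$ of $\Prof(\Ga)$ is $\prod_{i>n}\Prof(\La^{(i)})$. This group has no non-trivial finite $\ell$-quotient, since each $\La^{(i)}$ is perfect. Hence $\sigma(M_n)=\{1\}$.

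It follows that $\Bohr(\Ga)=\prod_n\Bohr(\La^{(n)})$. Finally, superrigidity gives $\Bohr(\La^{(n)})=SU(D_n)\times\Prof(\La^{(n)})$; see \cite[\S2]{LL}. \qed

\section{Proof of the Corollary}\label{S:cor}

The density of $\widehat\Ga_{\rm fd}$ is Theorem~\ref{A}(i). By Theorem~\ref{A}(iii), $\Ga$ does not have property (T).

Suppose that $\Ga$ has property (T;FD). Then the spectrum of the element $\sum_{s\in S}(1-s)^*(1-s)$ misses a fixed interval $(0,\kappa')$ in all finite dimensional representations. Since these separate the points of $C^*(\Ga)$, the same is true in $C^*(\Ga)$. So $\Ga$ has property (T), a contradiction.

Let $\sigma\in\widehat\Ga_{\rm finite}$, and suppose that it is a limit of other elements $\sigma_i\in\widehat\Ga_{\rm finite}$. Then the finite representations $\sigma_i\otimes\overline\sigma$ have no non-zero invariant vectors, but their sum weakly contains the trivial representation. This contradicts property $(\tau)$. So $\widehat\Ga_{\rm finite}$ is discrete.

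Finally, suppose that $\widehat\Ga_{\rm finite}$ is dense in a non-empty open set $O\subset\widehat\Ga$. After shrinking $O$, we may assume that it contains exactly one finite representation $\sigma$. Finite dimensional irreducible representations are closed points, so $O=\{\sigma\}$. By Wang's theorem \cite[Theorem 1.2.5]{BHV}, a group with an isolated finite dimensional representation has property (T). This is again a contradiction. \qed

\section{Examples}\label{S:ex}

We prove Theorem~\ref{D}. The construction is modelled on the Curtis--Tits and Phan amalgams for loop groups.

\subsection{A triangle of arithmetic groups}
Split $\CC^9$ into three blocks of dimension $3$. For distinct $i,j\in\{1,2,3\}$, let $K_{ij}=K_{ji}$ be the copy of $\La_6(6)$ acting on the blocks $i$ and $j$. By Lemma~\ref{gen}(i), any two of the three corresponding copies of $\GG_6$ generate $\GG_9$. Fix $N$ such that Lemma~\ref{angle} holds for each pair.

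Take three copies $\Delta_1,\Delta_2,\Delta_3$ of $\La_9(N)$. Let $\Delta$ be the quotient of $\Delta_1*\Delta_2*\Delta_3$ obtained by identifying, for each pair $\{i,j\}$, the copy of $K_{ij}$ in $\Delta_i$ with its copy in $\Delta_j$. By (F1), $\Delta$ is finitely presented.

We claim that $\Delta$ has property $(\tau)$. Consider a finite representation without non-zero invariant vectors. Let $\Pi_{ij}$ be the projection onto the $K_{ij}$-invariant vectors, and put
$$A_{ij}=1-\Pi_{ij},\qquad A=A_{12}+A_{23}+A_{13}.$$
Let $\{i,j,k\}=\{1,2,3\}$. The operator $A_{ij}+A_{ik}$ vanishes on the $\Delta_i$-invariant vectors. On their orthogonal complement, Lemma~\ref{angle} gives
$$\|\Pi_{ij}+\Pi_{ik}\|\leq1+\|\Pi_{ij}\Pi_{ik}\|\leq5/4,$$
and so $A_{ij}+A_{ik}\geq3/4$ there. It follows that $A$ is injective, and that
$$(A_{ij}+A_{ik})^2\geq\tfrac34(A_{ij}+A_{ik}).$$
Summing over $i$, we obtain $A^2+A\geq\frac32A$. Hence $A\geq\frac12$. On the other hand, each $K_{ij}$ has property (T). So $\langle A\xi,\xi\rangle\leq C\,\En(\xi)$, with $C$ independent of the representation. The claim follows.

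\subsection{A circle of representations}
For $|t|=1$, consider the block scalar matrices
$$d_1=1_9,\qquad d_2=\diag(1_3,1_3,t1_3),\qquad d_3=\diag(1_3,t^{-1}1_3,1_3).$$
The matrix $d_i^{-1}d_j$ acts by the same scalar on the blocks $i$ and $j$, so it centralizes $K_{ij}$. Hence there is a representation $\pi_t:\Delta\to SU(9)$ with $\pi_t(g)=d_igd_i^{-1}$ for $g\in\Delta_i$.

All the $\pi_t$ agree on $\Delta_1$ and are irreducible there. So two of them are equivalent only if they are equal. Their restrictions to $\Delta_2$ are pairwise distinct, and so the $\pi_t$ are pairwise inequivalent. For $t\neq1$, the representation $\pi_t\otimes\overline{\pi_1}$ on $M_9(\CC)$ therefore has no non-zero invariant vector, while $\En(1_9)\to0$ as $t\to1$. So $\Delta$ does not have property (T;FD).

With $t$ an indeterminate, the same formulas define a homomorphism $\Delta\to GL_9(\CC[t,t^{-1}])$. Its image inherits property $(\tau)$, and all the $\pi_t$ factor through it. This completes the proof of Theorem~\ref{D}. \qed

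\end{document}
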